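\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\cW{\mathcal W}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\fS{\mathfrak S}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\{}{\}}

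\begin{document}
\title[Subgroup growth of Sol manifolds]{The degree of subgroup growth of Sol manifolds and metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed $3$-manifold with Sol geometry has $n^{3+o(1)}$ connected covers of degree at most $n$. More generally, the degree of subgroup growth equals the Hirsch length for a class of virtually metabelian groups whose eigenvalues lie in a cyclotomic field. We deduce that the degree is rational for every finitely generated group of polynomial subgroup growth and Hirsch length at most three. The lower bound requires many primes $p\equiv1\pmod D$ for which $p-1$ has only small prime factors. We obtain them from a recent bilinear estimate for shifted primes, by means of a rigidity property of measures on simplices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

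\section{Introduction}

Let $G$ be a finitely generated group, and let $s_n(G)$ (resp.\ $c_n(G)$) be the number of subgroups (resp.\ conjugacy classes of subgroups) of index at most $n$. If $G$ is the fundamental group of a manifold, then $c_n(G)$ counts its connected covers of degree at most $n$ up to isomorphism. The \textbf{degree} of $G$ is
\begin{equation}
\alpha(G):=\limsup_{n\to\infty}\frac{\log s_n(G)}{\log n}.
\end{equation}
When $s_n(G)$ is unbounded, this is the abscissa of convergence of the \textbf{subgroup zeta function}
\begin{equation}
\zeta_G(s):=\sum_{[G:U]<\infty}[G:U]^{-s}.
\end{equation}
By a \textbf{PSG group} we mean a finitely generated, residually finite group of finite degree. Lubotzky, Mann and Segal \cite{LMS} proved that such a group is virtually soluble of finite rank. In particular it has a finite Hirsch length $h(G)$.

It is a basic problem to compute the degree of a PSG group, or at least to decide whether it is rational; see \cite{LS,Shalev}. The table records what is known.

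\begin{center}
\begin{tabular}{l|l|l}
\textbf{$G$} & \textbf{Degree} & \textbf{References}\\ \hline
$\Z^h$ & $h$ & classical\\
Heisenberg group & $2$ & \cite{GSS}\\
nilpotent & rational, and $s_n\sim cn^\alpha(\log n)^\beta$ & \cite{dSG}\\
virtually nilpotent & rational & \cite{dSMS,Sulca}\\
any PSG group & between $h/7$ and $h+1$ & \cite{Klopsch}, \cite[Chapter 5]{LS}
\end{tabular}
\end{center}

The exact results rest on Euler products, which are not available once $G$ fails to be virtually nilpotent. The first polycyclic examples are the groups
\[
G_A:=\Z^2\rtimes_A\Z,\qquad A\in\GL_2(\Z)\text{ with no eigenvalue on the unit circle}.
\]
Every closed $3$-manifold with Sol geometry has a finite cover with fundamental group $G_A$ \cite{Scott}. Elementary arguments give $2\le\alpha(G_A)\le3$. To our knowledge, the degree had not been determined for any $A$. In this paper we determine it, for these groups and for their analogues of higher rank.

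\subsection{Statements of results}

\begin{theorem}\label{thm:sol}
Let $G$ be the fundamental group of a closed Sol manifold, or any group containing some $G_A$ with finite index. Then
\[
s_n(G)=n^{3+o(1)}\quad\text{and}\quad c_n(G)=n^{3+o(1)}\qquad(n\to\infty).
\]
\end{theorem}

Thus a Sol manifold has the same degree as the $3$-torus, and a larger degree than the Heisenberg nilmanifold, although its first Betti number is at most one. This is a special case of a general result.

\begin{definition}
A finitely generated group $G$ is of \textbf{cyclotomic type} if it is not virtually abelian and it has
\begin{enumerate}
\item a normal subgroup $M$ that is torsion-free abelian of finite rank $d$, and
\item a subgroup of finite index of the form $M\rtimes\Z^r$, where the action of $\Z^r$ on $M\otimes\Q$ is diagonalizable over a cyclotomic field.
\end{enumerate}
Its Hirsch length is $d+r$.
\end{definition}

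Examples are the groups $\mathcal O_E\rtimes U$, where $E$ is an abelian number field and $U$ is an infinite group of units, and the affine groups over rings of $S$-integers of $E$ with infinitely many units.

\begin{theorem}[$=$ Propositions \ref{prop:upper} and \ref{prop:lower}]\label{thm:main}
If $G$ is of cyclotomic type and has Hirsch length $h$, then $s_n(G)=n^{h+o(1)}$ and $c_n(G)=n^{h+o(1)}$. In particular $\alpha(G)=h$.
\end{theorem}

Since quadratic fields lie in cyclotomic fields, this settles the rationality question in low rank.

\begin{theorem}\label{thm:rational}
Every PSG group of Hirsch length at most $3$ has rational degree. If the group is not virtually nilpotent, then its degree is $2$ or $3$.
\end{theorem}

The factor $n^{o(1)}$ in Theorem \ref{thm:sol} cannot be replaced by a power of $\log n$, as it can for nilpotent groups.

\begin{proposition}\label{prop:saving}
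For every $A$ as above, $s_n(G_A)\ll_A n^3\exp\bigl(-\tfrac12\sqrt{\log n}\bigr)$.
\end{proposition}

\subsection{Relation to shifted primes}

The subgroups of $G_A$ are governed by lattices over the orders $\Z[A^k]$. These lattices are numerous when the conductor of $\Z[A^k]$ has many small prime factors. We therefore need many primes $p$ that split in $\Q[A]$ and for which the numbers $p-1$ have a small common multiple. Write $P^+(m)$ for the largest prime factor of $m$.

\begin{theorem}\label{thm:primes}
Let $D\ge1$ be an integer and let $\eta>0$. For all large $x$,
\[
\#\set[\big]{p\in(x,2x]:\ p\equiv1\ (\mathrm{mod}\ D),\ P^+(p-1)\le x^\eta}\gg_{D,\eta}\frac{x}{(\log x)^2}.
\]
\end{theorem}

Without the congruence condition, the abundance of such primes was a conjecture of Erd\H{o}s. It was known for $\eta\ge0.2844$ \cite{Lichtman}, and was proved for all $\eta$ in the recent preprints \cite{OA1,OA2}; the second of these even gives a positive proportion of all primes. The main theorems of \cite{OA1,OA2} do not control residue classes, so they do not supply primes that split in a given field.

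We deduce Theorem \ref{thm:primes} from one bilinear estimate proved in \cite{OA2}, which we state as Theorem \ref{thm:typeII}. Our lower bounds depend on that estimate; every other analytic input is classical. Proposition \ref{prop:converse} shows that information of this strength about primes is also necessary for Theorem \ref{thm:sol}.

\subsection{Relation to other works}

The closest earlier work is that of Shalev \cite{Shalev}. Using density theorems for primes, he computed the invariant $\deg(G)$ for certain metabelian groups; it is defined like $\alpha(G)$, but with subgroups of index exactly $n$. Since in general one only has $\deg(G)\le\alpha(G)\le\deg(G)+1$, this does not determine $\alpha(G)$. For $\deg(G)$ a sparse sequence of good indices suffices, whereas we need $n^{1-o(1)}$ good indices below $n$. Shifted primes with large common divisors also enter the count of congruence subgroups in \cite{GLP}.

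The device of multiplying many primes with smooth $p-1$ goes back to Erd\H{o}s \cite{Erdos}. It also underlies the construction of Carmichael numbers \cite{AGP} and the study of small values of Carmichael's function \cite{Pollack}.

We do not settle the rationality question in all ranks. The first case left open occurs in Hirsch length four.

\begin{question}
Let $A\in\GL_3(\Z)$ have a characteristic polynomial with Galois group $S_3$. Is the degree of $\Z^3\rtimes_A\Z$ equal to $4$?
\end{question}

\subsection{Outline of methods and plan of the paper}

In Section \ref{sec:lattices} we describe subgroups by invariant lattices and cocycles, and prove the upper bound in Theorem \ref{thm:main}.

Sections \ref{sec:weights} and \ref{sec:rigidity} prove Theorem \ref{thm:primes}. We put weights on the integers $n$ for which $n-1$ has a prescribed factorization, as in \cite{OA1}. The bilinear estimate lets us exchange a large prime factor of $n$ for an integer without small prime factors, as in \cite{OA2}. We then split this integer into two factors by Chebyshev's identity and exchange back. This relates the distribution of products of $k+1$ primes to that of products of $k+2$ primes. A moment argument shows that these relations have only one solution up to scale (Lemma \ref{lem:rigid}). Hence the composite numbers have their expected weight, and so do the primes. Encoding almost primes by measures on simplices is in the spirit of Bombieri's asymptotic sieve \cite{Bombieri} and of Ford and Maynard \cite{FM}.

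In Section \ref{sec:lower} we construct the subgroups and finish the proofs of Theorems \ref{thm:sol} and \ref{thm:main}. Section \ref{sec:three} contains the proofs of Theorem \ref{thm:rational} and Proposition \ref{prop:saving}.

\section*{Notation and terminology}

\begin{tabular}{@{}p{0.17\textwidth}p{0.78\textwidth}}
$p,\ \ell$ & Primes, with or without subscripts.\\
$P^+(m),\ P^-(m)$ & The largest and the least prime factor of $m$, with $P^-(1)=\infty$.\\
$\varphi,\ \tau,\ \gamma$ & Euler's function, the divisor function, and Euler's constant.\\
$Z^1(R,B)$ & The group of $1$-cocycles of a group $R$ in an $R$-module $B$.\\
$L,\ W,\ V$ & $L=\log x$, $\ W=\exp(L^{0.24})$, and $V=\prod_{p\le W}(1-1/p)\asymp1/\log W$.\\
rough & An integer $m\ge 1$ is rough if $P^-(m)>W$.\\
$\vartheta(m),\ f(m)$ & $\vartheta(m)=\one_{m\text{ prime}}\log m$ and $f(m)=\one_{m\text{ rough}}/V$.\\
$w(n),\ X$ & The sieve weights and their sum. See \eqref{eq:w}.\\
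$\Sigma_k$ & The open simplex $\set{(t_1,\dots,t_k)\in\R^k:\ t_0,t_1,\dots,t_k>0}$, where $t_0:=1-t_1-\dots-t_k$.
\end{tabular}

\section{Subgroups of metabelian groups, via lattices}\label{sec:lattices}

In this section $G$ is a finitely generated group, and $M$ is a normal subgroup that is torsion-free abelian of rank $d\ge1$. We assume that $Q:=G/M$ has a normal subgroup $Q^0\simeq\Z^r$ of finite index $e$, with $r\ge1$. Put $h=d+r$. Implied constants depend only on $G$.

\subsection{Lattices and cocycles}

A subgroup $U\le G$ of finite index determines $R=UM/M\le Q$ and the $R$-stable subgroup $\Lambda=U\cap M$, and $[G:U]=[Q:R][M:\Lambda]$. The subgroups with given $(R,\Lambda)$ correspond to the complements of $M/\Lambda$ in an extension of $R$ by $M/\Lambda$. So their number is $0$ or $\abs{Z^1(R,M/\Lambda)}$. Hence, for real $s$,
\begin{equation}\label{eq:param}
\zeta_G(s)\le\sum_R[Q:R]^{-s}Z_R(s),\qquad
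Z_R(s):=\sum_{\Lambda\ R\text{-stable}}\abs{Z^1(R,M/\Lambda)}\,[M:\Lambda]^{-s}.
\end{equation}
For fixed $R$ we have $Z_R(s)=\prod_pZ_{R,p}(s)$, where $Z_{R,p}$ is the sum over those $\Lambda$ of $p$-power index.

We use two standard facts. First, $\Z_p^d$ has at most $4p^{j(d-1)}$ subgroups of index $p^j$. The same bound holds for any torsion-free abelian group of rank at most $d$, since its pro-$p$ completion is a quotient of $\Z_p^d$. Second, let $\Phi$ be a group of order at most $e$, and let $B$ be a finite $\Phi$-module of bounded rank. Then $H^1(\Phi,B)$ has bounded rank and exponent, so
\begin{equation}\label{eq:finite}
\abs{H^1(\Phi,B)}\ll1\quad\text{and}\quad\abs{Z^1(\Phi,B)}\ll\abs B.
\end{equation}
Applying the description of subgroups above to $Q^0\trianglelefteq Q$, we get $\zeta_Q(s)\ll\zeta_{\Z^r}(s-1)$. Thus
\begin{equation}\label{eq:zetaQ}
\zeta_Q(s)<\infty\quad\text{for }s>r+1.
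\end{equation}

\subsection{The upper bound}

For $R\le Q$ of finite index, put $R^0=R\cap Q^0\simeq\Z^r$ and $\Phi=R/R^0$. The order of $\Phi$ divides $e$.

\begin{lemma}\label{lem:simple}
Let $p\nmid2e$, and let $S$ be a finite simple $\F_pR$-module of dimension $m$. Then $\dim Z^1(R,S)\le rm$, except in the following case: $m=1$, and $R$ acts on both $S$ and $Q^0$ through the same nontrivial character $R\to\set{\pm1}$. In this exceptional case $\dim Z^1(R,S)\le r+1$.
\end{lemma}

\begin{proof}
The submodule $S^{R^0}$ is $0$ or $S$. Suppose it is $0$. Since $R^0$ is abelian, $S$ is a direct sum of $R^0$-modules on each of which $g-1$ is invertible for some $g\in R^0$. So $H^1(R^0,S)=0$, and inflation--restriction gives $H^1(R,S)=0$. Hence $\dim Z^1(R,S)\le m$.

Now suppose that $R^0$ acts trivially. As $p\nmid\abs\Phi$, the group $H^1(R,S)$ embeds in $\Hom_\Phi(R^0/pR^0,S)$. Let $m'$ be the dimension of the latter. It is at most the dimension of the $S$-isotypic part of $R^0/pR^0$, so $m'\le r$. If $S$ is trivial, then $\dim Z^1(R,S)\le m'\le r$. In general $\dim Z^1(R,S)\le m+m'$. This is at most $rm$ if $m'=0$. It is also at most $rm$ if $m'>0$ and $m\ge2$, because then $r\ge m\ge2$. Finally, it is at most $rm$ if $m=1$ and $m'<r$.

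In the remaining case $m=1$, and $\Phi$ acts on $R^0/pR^0$ by scalars through the nontrivial character of $S$. Roots of unity of order prime to $p$ stay distinct modulo $p$. So each element of $\Phi$ has a single eigenvalue on $R^0\otimes\Q=Q^0\otimes\Q$, and therefore acts as $\pm1$. This is the exceptional case.
\end{proof}

\begin{proposition}\label{prop:upper}
If the image of $Q$ in $\GL(M\otimes\Q)$ is infinite, then $\alpha(G)\le h$. This applies to every group of cyclotomic type.
\end{proposition}

\begin{proof}
Fix $s>h$. By \eqref{eq:param} and \eqref{eq:zetaQ}, it suffices to bound $Z_R(s)$ independently of $R$. Let $B=M/\Lambda$ have order $p^j$ with $j\ge1$.

The restriction map $Z^1(R,B)\to Z^1(R^0,B)$ has target of order at most $\abs B^r$ and kernel $Z^1(\Phi,B^{R^0})$. By \eqref{eq:finite}, $\abs{Z^1(R,B)}\ll\abs B^{r+1}$. Hence $Z_{R,p}(s)\ll\sum_{j\ge0}p^{j(h-s)}$. This handles the finitely many primes dividing $2e$.

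Let $p\nmid2e$. The functor $Z^1(R,-)$ is left exact. So Lemma \ref{lem:simple} gives $\abs{Z^1(R,B)}\le p^{j(r+1)}$, and it gives $\abs{Z^1(R,B)}\le p^{j(r+1)-1}$ if some composition factor of $B$ is not exceptional. The $\Lambda$ of index $p^j$ with such a factor therefore carry at most $4p^{jh-1}$ cocycles in total.

Suppose instead that all composition factors are exceptional. Fix $g\in R$ acting as $-1$ on $Q^0$. The element $g^e\in Q^0$ is both fixed and inverted by $g$, so $g^e=1$. Since $p\nmid e$ and $g$ acts as $-1$ on each composition factor, it acts as $-1$ on $B$. Thus $M\otimes\Z_{(p)}\to B$ factors through the projection onto the $(-1)$-eigenspace of $g$.

This eigenspace has rank less than $d$. Indeed, otherwise $g$ would act centrally on $M\otimes\Q$ while inverting $Q^0$, so the image of $Q^0$ would have exponent dividing $2$ and be finite. Hence there are at most $4p^{j(d-2)}$ such $\Lambda$, and they carry at most $4p^{j(h-1)}\le4p^{jh-1}$ cocycles. Altogether
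\[
Z_{R,p}(s)\le1+\frac8p\sum_{j\ge1}p^{j(h-s)},
\]
and the product of these bounds over $p$ converges.

For a group of cyclotomic type the image of $Q$ is infinite, since otherwise $G$ would be virtually abelian.
\end{proof}

\section{Smooth shifted primes: the weights}\label{sec:weights}

In this section and the next we fix $D$ and $\eta$. Replacing $D$ by $2D$, we may assume that $D$ is even. Implied constants may depend on $D$ and $\eta$.

\subsection{The bilinear estimate}

Let $K\ge1$ be an integer. For $1\le i\le K$, put $a_i=\frac1{10}\bigl(1+\frac i{K+1}\bigr)$ and
\[
\cP_i=\set[\big]{p:\ \exp(L^{a_i})\le p\le\exp(2L^{a_i})},\qquad
V_i=\sum_{p\in\cP_i}\frac1p=\log2+o(1).
\]
The elements of these sets are the \textbf{marking primes}. Let $\omega_i(m)$ be the number of $p\in\cP_i$ dividing $m$, and set
\[
\cW(m)=\prod_{i=1}^K\frac{\omega_i(m)\,2^{1-\omega_i(m)}}{V_i}.
\]
For large $x$ we have $0\le\cW\le2^K$. The following is the one-sided marked Type II estimate of \cite[Section 3]{OA2}, in the case $q=1/2$, $C=1$, $v=0$ of the parameters used there.

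\begin{theorem}[\cite{OA2}]\label{thm:typeII}
Fix $\delta,A>0$, and let $K$ be sufficiently large in terms of $\delta$ and $A$. Let $H_1,H_2\ge x^\delta$ with $H_1H_2\asymp x$, and let $I\subseteq[H_1,2H_1]$ be an interval. Let $F$ satisfy $\abs F\le1$, and $F(pm)=F(m)$ for all $m$ and all marking primes $p$. Let $\beta$ be supported on the rough integers in $[H_2,2H_2]$, with $\abs\beta\le L$. Then
\[
\sum_{m\in I}\sum_n\Bigl(\one_{m\text{ \rm prime}}-\frac{\one_{m\text{ \rm rough}}}{V\log m}\Bigr)\beta(n)\,F(mn-1)\,\cW(mn-1)\ll_{\delta,A,K}xL^{-A}.
\]
\end{theorem}

\subsection{Choice of weights}

Fix an integer $J\ge\max(2,2/\eta)$ and put $\rho=1/(J(J+1))$. For $1\le j\le J$, let $\cR_j$ be the set of primes in $(x^{(2j-1)\rho},x^{(2j+1)\rho}]$. These sets are disjoint, their elements are at most $x^\eta$, and $\sum_j2j\rho=1$. Let $F$ be the indicator function of the integers
\[
D\,b\,\ell_1\cdots\ell_J,\qquad b\text{ a product of marking primes},\quad\ell_j\in\cR_j.
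\]
Repeated factors in $b$ are allowed, and so is $b=1$. For large $x$ this factorization is unique, and $F$ is invariant under multiplication by marking primes. Define
\begin{equation}\label{eq:w}
w(n)=\one_{x<n\le2x}\,F(n-1)\,\cW(n-1),\qquad X=\sum_nw(n).
\end{equation}
If $x$ is large and $w(n)\ne0$, then $n\equiv1\pmod D$ and $P^+(n-1)\le x^\eta$.

\begin{lemma}\label{lem:mass}
For fixed $K$ and large $x$, we have $X\gg x/L$.
\end{lemma}

\begin{proof}
Let $b$ run over the products of one prime from each $\cP_i$. Then $b=x^{o(1)}$ and $\sum_b\cW(b)/b=1$. For $j<J$, let $\ell_j$ run over the primes in $(x^{2j\rho},x^{2j\rho+\rho/(2J)}]$; their reciprocal sum is $\gg1$. Put $m=Db\ell_1\cdots\ell_{J-1}$. Every prime $\ell_J$ with $x<m\ell_J+1\le2x$ lies in $\cR_J$, and there are $\gg x/(mL)$ such primes. Now sum over $m$ with weight $\cW(b)$.
\end{proof}

\subsection{Distribution in progressions}

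Put $g(q)=1/\varphi(q)$ if $(q,D)=1$, and $g(q)=0$ otherwise. Let
\[
E(q)=\sum_{q\mid n}w(n)-g(q)X,\qquad E^*(c)=\sum_{q\le x^{1/6}}\abs{E(cq)}.
\]

\begin{lemma}\label{lem:typeI}
For all fixed $K$ and $A$, we have $\sum_{c\le x^{1/6}}E^*(c)\ll_{K,A}xL^{-A}$.
\end{lemma}

\begin{proof}
The sum is at most $\sum_{q\le x^{1/3}}\tau(q)\abs{E(q)}$. Trivially $E(q)\ll_Kx/\varphi(q)$. By the Cauchy--Schwarz inequality, it therefore suffices to prove the bound, for every $A$, without the factor $\tau(q)$. If $(q,D)>1$ then $E(q)=0$, so assume $(q,D)=1$.

We use the Bombieri--Vinogradov theorem for convolutions \cite[Theorem 17.4]{IK}. Together with the Siegel--Walfisz theorem it gives the following. Let $N_1,N_2\ge x^{\rho}$ with $N_1N_2\ll x$, let $\xi$ be a bounded sequence supported on $[1,N_1]$, and let $I\subseteq[1,N_2]$ be an interval. Then for every $A'$,
\begin{equation}\label{eq:BV}
\sum_{q\le x^{1/3}}\abs[\bigg]{\sum_{\substack{m,\ \ell\in I\\m\ell\equiv-1\ (q)}}\xi(m)-\frac1{\varphi(q)}\sum_{\substack{m,\ \ell\in I\\(m\ell,q)=1}}\xi(m)}\ll_{A'}xL^{-A'}.
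\end{equation}

The function $F\cW$ is the convolution of $\one_{\cR_1}$ with the bounded sequence $\xi$ that equals $\cW(m)$ on the integers $m=Db\ell_2\cdots\ell_J$ and vanishes elsewhere. Cut the range of $\ell_1$ into $O(L^{B+1})$ intervals $(H,H']$ with $H'\le H(1+L^{-B})$. On each, replace the condition $x<m\ell_1+1\le2x$ by $x/H<m\le2x/H$. This affects only values of $m\ell_1$ within $O(xL^{-B})$ of $x$ or $2x$, so it costs $O_K(xL^{1-B})$ after summation over $q$. Taking $B$ and then $A'$ large in \eqref{eq:BV}, we obtain the required estimate with $X$ replaced by $\sum_{(n-1,q)=1}w(n)$.

Finally, if $w(n)\ne0$, then any prime dividing both $n-1$ and $q$ exceeds $\exp(L^{0.1})$. So the last sum differs from $X$ by $O_K(xL\exp(-L^{0.1}))$, which is negligible.
\end{proof}

For $c\le x^{1/6}$ and $2\le z\le x^{1/6}$, define
\[
S(c,z)=\sum_{P^-(m)>z}w(cm).
\]
This vanishes unless $(c,D)=1$. In that case $g(cq)=g(c)\prod_{p\mid q}g_c(p)$ for squarefree $q$, where $g_c(p)=1/p$ if $p\mid c$ and $g_c(p)=g(p)$ otherwise. Since $D$ is even, $g_c(p)\le\min(1/2,1/(p-1))$. The fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK}, with level $x^{1/6}$, gives
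\begin{equation}\label{eq:FL}
S(c,z)=g(c)X\prod_{p\le z}(1-g_c(p))\Bigl(1+O\bigl(e^{-L/(6\log z)}\bigr)\Bigr)+O(E^*(c)).
\end{equation}
In particular,
\begin{equation}\label{eq:UB}
S(c,z)\ll\frac X{\varphi(c)\log z}+E^*(c).
\end{equation}
The constants in \eqref{eq:FL} and \eqref{eq:UB} do not depend on $K$. We put
\[
\fS=\prod_p\frac{1-g(p)}{1-1/p}\in(0,\infty),\qquad Y=\fS X.
\]

\subsection{Exchanging primes and rough integers}

\begin{lemma}\label{lem:exchange}
Let $0<\delta<1/2$, and let $K$ be sufficiently large in terms of $\delta$. If $\abs\beta\le1$ and $\beta$ is supported on the rough integers in $[x^\delta,x^{1-\delta}]$, then
\begin{equation}\label{eq:exchange}
\abs[\Big]{\sum_{m,n}(\vartheta(m)-f(m))\,\beta(n)\,w(mn)}\ll_{\delta,K}xL^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\vartheta(m)-f(m)$ is $\log m$ times the coefficient in Theorem \ref{thm:typeII}. Only $m\in(x^\delta,2x^{1-\delta}]$ contribute, and on this range that coefficient is bounded. Cover the range by $O(L^7)$ disjoint intervals $(H,H(1+L^{-6})]$. On each, replace the factor $\log m$ by $\log H$, and the condition $x<mn\le2x$ by $x/H<n\le2x/H$.

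The first change costs $O_K(xL^{-5})$ in total. The second affects only the $O(xL^{-5})$ pairs with $mn$ within $O(xL^{-6})$ of $x$ or $2x$, and so costs $O_K(xL^{-4})$. Now apply Theorem \ref{thm:typeII} to each interval, with $H_1=H$, $H_2=x/H$, $A=12$, and $\delta/2$ in place of $\delta$.
\end{proof}

\section{Smooth shifted primes: splitting and rigidity}\label{sec:rigidity}

Since $w\le2^K$ and $X\gg x/L$, Theorem \ref{thm:primes} follows from the next statement.

\begin{proposition}\label{prop:primes}
There is a $K$ such that $\sum_pw(p)\ge Y/(2L)$ for all large $x$.
\end{proposition}

\subsection{A rigidity lemma}

A measure on $\Sigma_k$ is \textbf{symmetric} if it is invariant under all permutations of $(t_0,\dots,t_k)$.

\begin{lemma}\label{lem:rigid}
For each $k\ge1$, let $\nu_k$ be a symmetric, locally finite, positive Borel measure on $\Sigma_k$. Suppose that $\nu_1$ agrees with Lebesgue measure on $(0,1/6)$. Suppose also that
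\begin{equation}\label{eq:split}
\int_{\Sigma_k}t_0\,\phi(t_1,\dots,t_k)\,d\nu_k=\int_{\Sigma_{k+1}}\phi(t_1,\dots,t_k)\,d\nu_{k+1}
\end{equation}
for all $k\ge1$ and all continuous $\phi\ge0$ with compact support in $\Sigma_k$. Then $\nu_k=dt_1\cdots dt_k$ for all $k$.
\end{lemma}

\begin{proof}
By symmetry $\nu_1$ is Lebesgue measure near both ends of $(0,1)$, so it is finite. Identity \eqref{eq:split} says that $\nu_{k+1}$ projects to $t_0\nu_k$. Hence every $\nu_k$ is finite, and \eqref{eq:split} holds for all polynomials $\phi$. Taking $\phi=1$, and using symmetry and $t_0+\dots+t_k=1$, we find that the total masses satisfy $\abs{\nu_{k+1}}=\abs{\nu_k}/(k+1)$.

The Lebesgue measures $\lambda_k=dt_1\cdots dt_k$ are symmetric and satisfy \eqref{eq:split}. So the signed measures $\mu_k=\nu_k-\abs{\nu_1}\lambda_k$ are symmetric, satisfy \eqref{eq:split}, and have total mass zero.

We claim that every $\mu_k$ annihilates every polynomial of degree at most $b$, and argue by induction on $b$. The case $b=0$ is done. Consider a monomial in $t_0,\dots,t_k$ of degree $b\ge1$. By symmetry we may assume that it is divisible by $t_0$. Then it equals $t_0\phi(t_1,\dots,t_k)$ for a polynomial $\phi$ of degree at most $b-1$. By \eqref{eq:split} its integral is $\int\phi\,d\mu_{k+1}=0$, which proves the claim.

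By the Weierstrass approximation theorem $\mu_k=0$. The hypothesis on $(0,1/6)$ now forces $\abs{\nu_1}=1$.
\end{proof}

\subsection{The limiting measures}

Suppose that Proposition \ref{prop:primes} is false. For each integer $i\ge3$, choose $K=K_i$ so that Lemma \ref{lem:exchange} holds with $\delta=1/i$. Then choose $x=x_i\ge i$ such that
\begin{equation}\label{eq:few}
\sum_pw(p)<\frac Y{2L}.
\end{equation}
We may take $x_i$ as large as we like in terms of $K_i$. By Lemmas \ref{lem:mass}--\ref{lem:exchange}, we can therefore arrange that
\begin{equation}\label{eq:uniform}
w\le L,\qquad X\ge xL^{-2},\qquad\sum_{c\le x^{1/6}}E^*(c)\le xL^{-6},
\end{equation}
and that the left side of \eqref{eq:exchange} is at most $xL^{-3}$ for every $\beta$ allowed there with $\delta=1/i$.

For the rest of this section, limits are taken as $i\to\infty$, and no implied constant depends on $i$. In particular, if $\beta=O(1)$ is supported on the rough integers in $[x^\delta,x^{1-\delta}]$ for some fixed $\delta>0$, then
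\begin{equation}\label{eq:swap}
\sum_{m,n}\vartheta(m)\beta(n)w(mn)=\sum_{m,n}f(m)\beta(n)w(mn)+o(Y).
\end{equation}

For $k\ge1$, define a measure $\nu_k^{(i)}$ on $\Sigma_k$ by
\[
\int\phi\,d\nu_k^{(i)}=\frac1{YL^k}\sum_{p_0,\dots,p_k}w(p_0\cdots p_k)\Bigl(\prod_{j=0}^k\log p_j\Bigr)\,\phi\Bigl(\frac{\log p_1}L,\dots,\frac{\log p_k}L\Bigr),
\]
where $\phi$ is extended by zero outside $\Sigma_k$. In each nonzero term,
\begin{equation}\label{eq:t0}
t_0<\frac{\log p_0}L\le t_0+\frac{\log2}L.
\end{equation}
For fixed $0<\theta\le1/6$, the set where $t_0,\dots,t_k\ge\theta$ has measure $\ll_k(L/Y)S(1,x^{\theta/2})\ll_{\theta}1$, by \eqref{eq:UB} and \eqref{eq:uniform}. After passing to a subsequence, we may therefore assume that each $\nu_k^{(i)}$ converges vaguely to a locally finite measure $\nu_k$. By \eqref{eq:t0} and the uniform continuity of test functions, $\nu_k$ is symmetric.

For a continuous $\phi\ge0$ with compact support in $\Sigma_k$, put
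\[
\beta_\phi(n)=\frac1{L^k}\sum_{p_1\cdots p_k=n}\Bigl(\prod_{j=1}^k\log p_j\Bigr)\,\phi\Bigl(\frac{\log p_1}L,\dots,\frac{\log p_k}L\Bigr).
\]
Choose $0<\theta\le1/6$ such that $t_0,\dots,t_k\ge\theta$ on the support of $\phi$. Then $\beta_\phi=O_\phi(1)$. It is supported on integers $n\in[x^\theta,x^{1-\theta}]$ with $P^-(n)\ge x^\theta$, and these are rough. By \eqref{eq:swap},
\begin{equation}\label{eq:rough}
\int\phi\,d\nu_k=\frac1Y\sum_{m,n}f(m)\beta_\phi(n)w(mn)+o(1).
\end{equation}

\begin{lemma}\label{lem:normal}
The measure $\nu_1$ agrees with Lebesgue measure on $(0,1/6)$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be continuous with compact support in $(0,1/6)$. By \eqref{eq:rough},
\[
\int\phi\,d\nu_1=\frac1{YV}\sum_p\frac{\log p}L\,\phi\Bigl(\frac{\log p}L\Bigr)S(p,W)+o(1).
\]
For the primes that occur, \eqref{eq:FL} gives $S(p,W)=(1+o(1))YV/p+O(E^*(p))$ uniformly. The remainders contribute $o(1)$ by \eqref{eq:uniform}. The main term tends to $\int\phi(t)\,dt$ by Mertens' theorem.
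\end{proof}

\begin{lemma}\label{lem:splitting}
The measures $\nu_k$ satisfy \eqref{eq:split}.
\end{lemma}

\begin{proof}
Fix $k$, $\phi$ and $\theta$ as above, and write $\beta=\beta_\phi$. Implied constants may depend on these data. We apply \eqref{eq:rough} to $t_0\phi$, for which $\beta_{t_0\phi}(n)=\beta(n)\log(x/n)/L$. In each nonzero term $\log(x/n)=\log m+O(1)$. By \eqref{eq:rough} for $\phi$, the term $O(1)$ contributes $O(1/L)$. Thus
\[
\int t_0\phi\,d\nu_k=\frac1{YL}\sum_{m,n}f(m)(\log m)\,\beta(n)\,w(mn)+o(1).
\]

Chebyshev's identity gives
\[
f(m)\log m=\sum_{\substack{p^jc=m\\p>W,\ j\ge1}}(\log p)f(c).
\]
Terms with $j\ge2$ occur for only $O(x/W)$ values of $mn$. Each such value has $O(1)$ divisors in the support of $\beta$. By \eqref{eq:uniform}, these terms contribute $O(L^{4}/W)=o(1)$. Hence
\begin{equation}\label{eq:three}
\int t_0\phi\,d\nu_k=\frac1{YL}\sum_{p>W}\sum_{c,n}(\log p)\,f(c)\,\beta(n)\,w(cpn)+o(1).
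\end{equation}

Fix $0<\eps<\theta/4$. Let $\psi_\eps$ be $0$ on $(-\infty,\eps]$, be $1$ on $[2\eps,\infty)$, and be linear in between. We modify \eqref{eq:three} in three steps.

\emph{Step 1: removing small $c$.} Insert the factor $\psi_\eps(1-\log(pn)/L)$. This changes only terms with $pn\ge x^{1-2\eps}$. In these terms $c\le2x^{2\eps}$ and $p\ge x^{\theta-2\eps}>x^{\theta/2}$. An integer has $O(1)$ representations as $pn$ with $\beta(n)\ne0$. So by \eqref{eq:UB} and \eqref{eq:uniform}, the change is
\[
\ll\frac1{YV}\sum_{\substack{c\le2x^{2\eps}\\c\text{ rough}}}S(c,x^{\theta/2})
\ll\frac1{VL}\prod_{W<\ell\le2x^{2\eps}}\Bigl(1+\frac\ell{(\ell-1)^2}\Bigr)+o(1)\ll\eps+o(1).
\]

\emph{Step 2: making $c$ prime.} The sequence
\[
\beta'(n')=\psi_\eps\Bigl(1-\frac{\log n'}L\Bigr)\sum_{pn=n',\ p>W}\frac{\log p}L\,\beta(n)
\]
is $O(1)$ and is supported on the rough integers in $[x^\theta,x^{1-\eps}]$. By \eqref{eq:swap}, we may replace $f(c)$ by $\vartheta(c)$ at a cost of $o(1)$.

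\emph{Step 3: removing small $p$.} Insert the factor $\psi_\eps((\log p)/L)$. This changes only terms with $p\le x^{2\eps}$, and in these the prime $c$ exceeds $x^{\theta-2\eps}>x^{\theta/2}$. So the change is
\[
\ll\frac1Y\sum_{p\le x^{2\eps}}(\log p)\,S(p,x^{\theta/2})\ll\frac1L\sum_{p\le x^{2\eps}}\frac{\log p}{p-1}+o(1)\ll\eps+o(1).
\]

The condition $p>W$ is now automatic. With $p_0=c$ and $p_{k+1}=p$, the remaining sum is the integral against $\nu_{k+1}^{(i)}$ of the function $\phi(t_1,\dots,t_k)\psi_\eps(t_{k+1})\psi_\eps(t_0)$, where $t_0$ now refers to $\Sigma_{k+1}$. This function is continuous with compact support. Letting $i\to\infty$, we get
\[
\int_{\Sigma_k}t_0\phi\,d\nu_k=\int_{\Sigma_{k+1}}\phi(t_1,\dots,t_k)\,\psi_\eps(t_{k+1})\,\psi_\eps(t_0)\,d\nu_{k+1}+O(\eps).
\]
Now let $\eps\to0$ and use monotone convergence.
\end{proof}

\subsection{Counting the primes}

\begin{proof}[Proof of Proposition \ref{prop:primes}]
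By Lemmas \ref{lem:rigid}, \ref{lem:normal} and \ref{lem:splitting}, every $\nu_k$ is Lebesgue measure. Fix $u\ge6$, and sort the integers counted by $S(1,x^{1/u})$ by their number of prime factors. Only $O(x^{1-1/u})$ of them are not squarefree, and these are negligible by \eqref{eq:uniform}. The region $t_0,\dots,t_k\ge1/u$ is compact in $\Sigma_k$ and its boundary is Lebesgue null. Using \eqref{eq:t0}, we obtain
\[
\frac LY\,S(1,x^{1/u})=\frac LY\sum_pw(p)+\sum_{k\ge1}\frac1{(k+1)!}\int_{t_0,\dots,t_k\ge1/u}\frac{dt_1\cdots dt_k}{t_0\cdots t_k}+o(1).
\]

The finite sum over $k$ equals $u\,\omega(u)-1$, where $\omega$ is Buchstab's function. This follows by sorting in the same way the $(u\,\omega(u)+o(1))x/L$ integers up to $x$ that have no prime factor up to $x^{1/u}$. Moreover $\omega(u)=e^{-\gamma}+O(e^{-u})$; see \cite[Chapter III.6]{Tenenbaum}. On the other hand, \eqref{eq:FL} and Mertens' theorem give
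\[
\frac LY\,S(1,x^{1/u})=e^{-\gamma}u\bigl(1+O(e^{-u/6})\bigr)+o(1).
\]
Comparing the two expressions,
\[
\frac LY\sum_pw(p)=1+O(ue^{-u/6})+o(1).
\]
For large $u$ this contradicts \eqref{eq:few}. This proves the proposition, and with it Theorem \ref{thm:primes}.
\end{proof}

\section{The lower bound and proof of Theorem \ref{thm:sol}}\label{sec:lower}

Since $c_n(G)\le s_n(G)$, the next result and Proposition \ref{prop:upper} together prove Theorem \ref{thm:main}.

\begin{proposition}\label{prop:lower}
If $G$ is of cyclotomic type and has Hirsch length $h$, then $c_n(G)\ge n^{h-o(1)}$.
\end{proposition}

\begin{proof}
Let $H=M\rtimes\Z^r$ be the subgroup in the definition. Let $A_1,\dots,A_r$ be the operators by which the standard generators of $\Z^r$ act on $M\otimes\Q$. Choose $D$ such that they are diagonalizable over the $D$-th cyclotomic field.

Since $H$ is finitely generated, $M$ is a finitely generated $\Z^r$-module. So we may assume that $\Z^d\subseteq M\subseteq\Z[1/N]^d$ and $A_j\in\GL_d(\Z[1/N])$ for some integer $N$. Then $M/pM=\F_p^d$ for $p\nmid N$. A prime $p\equiv1\pmod D$ splits completely in the $D$-th cyclotomic field. If $p$ is large, we can reduce a diagonalizing matrix modulo a prime above $p$. Then each $A_j$ is diagonalizable over $\F_p$, and so
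\begin{equation}\label{eq:fermat}
A_j^{p-1}\text{ acts trivially on }M/pM.
\end{equation}

Fix $0<\eta<1/4$, let $n$ be large, and put $y=(\log n)^{1/(2\eta)}$. Let $\mathcal Q$ be the set of primes $p\in(y,2y]$ with $p\equiv1\pmod D$ and $P^+(p-1)\le y^\eta$. By Theorem \ref{thm:primes}, $\abs{\mathcal Q}=y^{1-o(1)}$. Let $k$ be the least common multiple of the numbers $p-1$ for $p\in\mathcal Q$. It is a product of at most $y^\eta$ prime powers, each at most $2y$. Hence
\[
\log k\le(\log n)^{1/2}\log(2y)=o(\log n),
\]
and the subgroup $H_k=M\rtimes k\Z^r$ has index $n^{o(1)}$ in $G$.

Let $m$ be the largest integer with $[G:H_k](2y)^m\le n$. Then $y^m=n^{1-o(1)}$ and $m\le\log n=y^{2\eta}$. Let $q$ be a product of $m$ distinct primes from $\mathcal Q$. The number of such $q$ is
\[
\binom{\abs{\mathcal Q}}m\ge\Bigl(\frac{\abs{\mathcal Q}}m\Bigr)^m\ge n^{1-2\eta-o(1)}.
\]
By \eqref{eq:fermat}, the group $k\Z^r$ acts trivially on $M/qM$. So $H_k$ maps onto
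\[
M/qM\times k\Z^r/qk\Z^r\simeq(\Z/q\Z)^h.
\]
This group has $\prod_{p\mid q}(p^h-1)/(p-1)\ge q^{h-1}\ge n^{h-1-o(1)}$ subgroups of index $q$. Their preimages are normal in $H_k$ and have index $[G:H_k]\,q\le n$ in $G$. Different values of $q$ give different indices.

We have found $n^{h-2\eta-o(1)}$ subgroups of index at most $n$. Each has at most $[G:H_k]=n^{o(1)}$ conjugates in $G$. Since $\eta$ was arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Let $H$ be the normal core of $G_A$ in $G$. Then $H=M\rtimes\Z$, where $M=H\cap\Z^2$ and the generator acts by a positive power of $A$. The subgroup $M$ is the Fitting subgroup of $H$, so it is normal in $G$. The eigenvalues of $A$ are distinct and lie in a quadratic field, hence in a cyclotomic field. So $G$ is of cyclotomic type with $h=3$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Groups of Hirsch length at most three}\label{sec:three}

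\subsection{Rationality}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Finitely generated virtually nilpotent groups have rational degree \cite{dSG,Sulca}, so assume that $G$ is not virtually nilpotent. A PSG group has a torsion-free normal subgroup of finite index whose derived subgroup $M$ is nilpotent; see \cite{LMS} and \cite[Chapter 5]{LR}. The quotient $Q=G/M$ has a normal subgroup $Q^0\simeq\Z^r$ of finite index. Let $G^0$ be its preimage.

As $G$ is not virtually nilpotent, we have $r\ge1$ and $M\ne1$. So $M$ is torsion-free nilpotent of Hirsch length $d\in\set{1,2}$, and hence abelian. For the same reason, the image of $G$ in $\GL(M\otimes\Q)$ is not virtually unipotent.

\emph{Case 1: $d=1$.} Choose $g\in G^0$ acting on $M$ by a scalar $\lambda\ne1$, and let $C$ be its centralizer in $G^0$. Then $C\cap M=1$. The group $G^0$ acts on the coset $gM$ by conjugation. The subgroup $M$ has finitely many orbits there, since $(\lambda-1)M$ has finite index in $M$. So $M\rtimes C$ has finite index in $G$. Thus $G$ is of cyclotomic type, and $\alpha(G)=h(G)\in\set{2,3}$.

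In the remaining cases $d=2$ and $r=1$. Then $G^0=M\rtimes\langle t\rangle$, where $t$ acts by some $A\in\GL_2(\Q)$.

\emph{Case 2: $A$ is semisimple.} Its eigenvalues lie in a field of degree at most two. So $G$ is of cyclotomic type and $\alpha(G)=3$.

\emph{Case 3: $A=\lambda(1+N)$, where $N\ne0$, $N^2=0$, and $\lambda=u/v\ne\pm1$ is in lowest terms.} We show that $\alpha(G)=2$. Put $M_1=M\cap\ker N$ and $M_2=M/M_1$. Both are finitely generated torsion-free modules of rank one over $\Z[\lambda^{\pm1}]=\Z[1/uv]$, so both are isomorphic to $\Z[1/uv]$. The quotient $M_2\rtimes\langle t\rangle$ of $G^0$ is of cyclotomic type, so $\alpha(G)\ge2$.

For the upper bound we use \eqref{eq:param}. Since $\det A\ne\det A^{-1}$, no element of $Q$ inverts $t$. So $Q^0$ is central, and $Q$ has a finite normal subgroup with infinite cyclic quotient. Let $R\le Q$ have finite index and torsion subgroup $T$, and let $B=M/\Lambda$ with $\Lambda$ an $R$-stable subgroup of finite index. By inflation--restriction and \eqref{eq:finite},
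\[
\abs{H^1(R,B)}\le\abs{H^1(\Z,B^T)}\cdot\abs{H^1(T,B)}\ll\abs{B^R}.
\]
Hence $\abs{Z^1(R,B)}\ll\abs B$. Since $Q^0$ is central, for each $j\ge1$ there are $O(1)$ subgroups $R$ with $R\cap Q^0=\langle t^j\rangle$. Each has index at least $j$.

Let $\Lambda$ be stable under $A^j$. Write $\Lambda\cap M_1=aM_1$ and $(\Lambda+M_1)/M_1=bM_2$, with $a,b\ge1$ prime to $uv$. Then $[M:\Lambda]=ab$, and at most $\abs{\Hom(bM_2,M_1/aM_1)}=a$ subgroups $\Lambda$ give the same pair $(a,b)$. The map $vA-u=uN$ sends $M_2$ onto $cM_1$ for a fixed integer $c\ge1$. The map $v^jA^j-u^j=ju^{j-1}(uN)$ sends $\Lambda$ into $\Lambda\cap M_1$, so $a\mid jbc$. Therefore, for $s>2$,
\[
\zeta_G(s)\ll\sum_{j,b\ge1}\ \sum_{a\mid jbc}j^{-s}\,a\,(ab)^{1-s}\le\sum_{j,b\ge1}\tau(jbc)\,j^{-s}\,b^{1-s}<\infty.\qedhere
\]
\end{proof}

\subsection{Torus bundles}

We return to $G_A$. A subgroup of finite index is given by an integer $k\ge1$, a sublattice $\Lambda\subseteq\Z^2$ stable under the order $\Z[A^k]$, and a class in $\Z^2/\Lambda$. So
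\[
\zeta_{G_A}(s)=\sum_{k\ge1}k^{-s}Z_k(s),\qquad Z_k(s)=\sum_{A^k\Lambda=\Lambda}[\Z^2:\Lambda]^{1-s}.
\]
Let $\Delta_k=(\tr A^k)^2-4\det A^k$ be the discriminant of $\Z[A^k]$. It is a positive integer of size $e^{O(k)}$, so it has $O(k)$ prime factors.

\begin{lemma}\label{lem:conductor}
Uniformly for $k\ge1$ and $5/2\le s\le3$, we have $\log Z_k(s)\ll1+\sum_{p\mid\Delta_k}p^{2-s}$.
\end{lemma}

\begin{proof}
The series $Z_k$ is an Euler product. If $p\nmid\Delta_k$, then $\Z_p[A^k]$ is a maximal order and $\Z_p^2$ is free of rank one over it. So the factor at $p$ is at most $(1-p^{1-s})^{-2}$. If $p\mid\Delta_k$, we count all sublattices and get at most $(1-p^{1-s})^{-1}(1-p^{2-s})^{-1}$. Thus $Z_k(s)\le\zeta(3/2)^2\prod_{p\mid\Delta_k}(1-p^{2-s})^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:saving}]
Let $n$ be large, and put $y=\exp\sqrt{\log n}$ and $s=3-1/\log y$. For any $k$, counting all sublattices shows that $O((n/k)^3)$ subgroups of index at most $n$ belong to $k$. So the values $k>y$ contribute $O(n^3/y^2)$.

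For $k\le y$, we separate the primes $p\le y$ from the $O(y)$ larger prime factors of $\Delta_k$. This gives
\[
\sum_{p\mid\Delta_k}p^{2-s}\ll\sum_{p\le y}\frac1p+1\ll\log\log y.
\]
By Lemma \ref{lem:conductor}, these $k$ contribute at most
\[
\sum_{k\le y}(n/k)^sZ_k(s)\ll n^3\exp\bigl(-\sqrt{\log n}\bigr)(\log n)^{O(1)}.\qedhere
\]
\end{proof}

A prime $p$ divides $\Delta_k$ exactly when the ratio of the eigenvalues of $A$ modulo $p$ has order dividing $k$. Our last result therefore shows that degree $3$ is possible only if, for very many primes, these orders have a small common multiple.

\begin{proposition}\label{prop:converse}
Let $0<\eta<1$. The inequality $\alpha(G_A)>3-\eta/2$ by itself implies the following: for arbitrarily large $y$, there is a $k\le\exp(y^\eta)$ such that more than $y^{1-\eta}$ primes $p\le y$ divide $\Delta_k$.
\end{proposition}

\begin{proof}
Suppose the conclusion fails for all $y\ge y_1$. Put $s=3-\eta/2$ and, for given $k$, put $y_0=\max(y_1,(\log k)^{1/\eta})$. Bounding the primes up to $y_0$ trivially and summing dyadically beyond $y_0$, we get
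\[
\sum_{p\mid\Delta_k}p^{2-s}\ll y_0^{\eta/2}+\sum_{j\ge0}(2^jy_0)^{-\eta/2}\ll1+\sqrt{\log k}.
\]
By Lemma \ref{lem:conductor}, $Z_k(s)=k^{o(1)}$. So $\zeta_{G_A}(s)$ converges, and $\alpha(G_A)\le3-\eta/2$.
\end{proof}

\end{document}
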